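\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oW}{\overline{\mathcal{W}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\conv}{conv}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
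\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Localization and Hamiltonian reduction for quantized Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamnitzer, Pham and Weekes related neighbouring affine Grassmannian slices by Hamiltonian reduction, and quantized this relation in type A. We extend their theorem to general gauge theories: under a numerical condition on a coweight, inverting one monopole operator in a quantized Coulomb branch gives the quantized Coulomb branch of the corresponding Levi subgroup. This yields classical and quantum Hamiltonian reduction at any loop-free vertex of any quiver. We show that Hilburn's conjecture on open subsets of Coulomb branches holds for all gauge theories of a given quiver exactly when its components are of type ADE. We also prove the conjecture of Kamnitzer, Pham and Weekes on reduction of truncated shifted Yangians in all types.
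\end{abstract}

\maketitle

\section{Introduction}

\subsection{Slices and Coulomb branches}
Let $G$ be a connected complex reductive group and $N$ a representation of $G$. Braverman-Finkelberg-Nakajima \cite{BFN1} attach to this pair a Poisson variety $M_C(G,N)$, the \textbf{Coulomb branch}. Its quantization $\cA(G,N)$ is an algebra over the polynomial ring $\Bbbk$ in $\hbar$ and the flavour parameters. For quivers of finite type one obtains the generalized affine Grassmannian slices $\oW^\lambda_\mu$ and, at $\hbar=1$, the truncated shifted Yangians $Y^\lambda_\mu(\bR)$ \cite{BFN2,NW}.

Kamnitzer-Pham-Weekes \cite[Theorems 1.1, 1.2]{KPW} identified an open subset of $\oW^\lambda_\mu$ with $T^*\C^\times\times\oW^\lambda_{\mu+\alpha_i^\vee}$, and deduced that
\begin{equation}\label{eq:KPW}
\oW^\lambda_\mu\sslash_1\Ga\cong\oW^\lambda_{\mu+\alpha_i^\vee}.
\end{equation}
They quantized this in type A. They also recorded a conjecture of Hilburn \cite[Conjecture 1.6]{KPW}: if $\gamma$ is a coweight of $G$ with centralizer $L$, then $M_C(L,N^\gamma)$ is isomorphic to an open subset of $M_C(G,N)$.

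For ADE quivers this conjecture follows from work of Krylov-Perunov \cite[Proposition 5.7]{KP}. Butson-Nair \cite{BuN} obtained a version of (\ref{eq:KPW}) for non-simple coroots in type A. For $N=0$ there is a homomorphism from the quantum Toda algebra of $G$ to that of $L$ \cite{FKPRW}, and classical open embeddings appear in \cite{BeN,Jin}. All of these results use a group-theoretic model of the Coulomb branch. Our main theorem requires no such model, and it holds at the quantum level.

\subsection{Inverting a monopole operator}
Consider the function on real coweights which appears in the monopole formula,
$$
\Delta(\lambda)=\tfrac12\sum_{\chi}|\chi(\lambda)|-\tfrac12\sum_{\alpha}|\alpha(\lambda)|.
$$
Here $\chi$ runs over the weights of $N$ with multiplicity, and $\alpha$ over all roots. Let $W$ be the Weyl group. We call a coweight $\gamma$ \textbf{rigid} if
$$
\Delta(\lambda)>\Delta(\gamma)\quad\text{for every real point }\lambda\in\conv(W\gamma)\setminus W\gamma .
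$$

\begin{Theorem}\label{th:main}
Let $\gamma$ be rigid, and let $r\in\cA(G,N)$ be the homogeneous monopole operator of charge $\gamma$. The powers of $r$ form a left and right Ore set, and there is an isomorphism of $\Bbbk$-algebras
$$
\cA(G,N)[r^{-1}]\cong\cA(L,N^\gamma)
$$
taking $r$ to the monopole operator of charge $\gamma$ for $L$. The same holds after any specialization of $\hbar$ and the flavour parameters. In particular, the open subset $\{r\ne0\}\subset M_C(G,N)$ is Poisson isomorphic to $M_C(L,N^\gamma)$.
\end{Theorem}

For example, $\gamma$ is rigid whenever no weight of $N$ takes both signs on $W\gamma$. Indeed, the first sum in $\Delta$ is then constant on the polytope, while the second is largest exactly at its vertices. This covers every $\gamma$ when $N=0$, and the fundamental coweights of $GL_n$ when $N$ is any polynomial representation.

To prove the theorem, we filter the localized algebra so that its associated graded is $\cA(L,N^\gamma)$. The grading on the latter is given by a Hamiltonian. Rigidity forces a lift of this Hamiltonian to act locally finitely, and its eigenspaces then split the filtration, as in Poincar\'e's linearization of vector fields.

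\subsection{Quiver gauge theories}
Let $Q$ be any finite quiver, with loops and multiple arrows allowed. We also allow the quivers with symmetrizers of Section \ref{se:quivers}, which include types BCFG. Write $\cA(\bv,\bw)$ and $M_C(\bv,\bw)$ for the theory with dimension vector $\bv$ and framing $\bw$. Quivers of finite type may be disconnected or empty.

\begin{Theorem}\label{th:quiver}
Let $0\le\ba\le\bv$, and suppose that the full subquiver on $\{i: 0<a_i<v_i\}$ is of finite type. Then there is a monopole operator $r$ such that
$$
\cA(\bv,\bw)[r^{-1}]\cong\cA(\ba,0)\otimes_\Bbbk\cA(\bv-\ba,\bw).
$$
\end{Theorem}

Taking $\ba$ to be a coordinate vector $\be_i$ gives the following extension of (\ref{eq:KPW}).

\begin{Theorem}\label{th:reduction}
Let $i$ be a vertex without loops, with $v_i>0$. There is an action of $\Ga$ on $\cA(\bv,\bw)$ whose quantum moment map is a minuscule monopole operator at $i$, and
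$$
\cA(\bv,\bw)\sslash_1\Ga\cong\cA(\bv-\be_i,\bw).
$$
This remains true after any specialization of the parameters. In particular, there is a Poisson isomorphism $M_C(\bv,\bw)\sslash_1\Ga\cong M_C(\bv-\be_i,\bw)$.
\end{Theorem}

\subsection{Hilburn's conjecture}
The finite type hypothesis in Theorem \ref{th:quiver} cannot be dropped, even classically.

\begin{Theorem}\label{th:hilburn}
Let $J$ be a set of vertices of a quiver without symmetrizers. The following are equivalent.
\begin{enumerate}
\item[(a)] The full subquiver on $J$ is a disjoint union of ADE quivers.
\item[(b)] For all $\bv,\bw$, and every coweight $\gamma$ which is scalar at each vertex outside $J$, the variety $M_C(L,N^\gamma)$ is isomorphic to an open subset of $M_C(\bv,\bw)$.
\end{enumerate}
\end{Theorem}

Thus Hilburn's conjecture is false in general. It fails for the unframed Jordan quiver, where $\Delta=0$, so the strict inequality in the definition of rigidity cannot be replaced by a weak one. We do not claim that rigidity is necessary for an individual $\gamma$.

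\subsection{Truncated shifted Yangians}
In \cite[Conjecture 7.2]{KPW} it is predicted that the quantization of (\ref{eq:KPW}) is induced by the comultiplication of shifted Yangians. Outside type A, the proof given there is conditional on the reducedness conjecture for Schubert schemes. Besson-Hong-Yu \cite{BHY1,BHY2} have since disproved that conjecture in types $B_n$ ($n\ge3$), $D$, $E$, $F$ and $G$.

In simply-laced type, Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW} proved that comultiplication descends to truncations when $\mu$ is a weight of $V(\lambda)$ in each tensor factor $Y^\lambda_\mu$. This hypothesis excludes the factor $Y^0_{-\alpha_i^\vee}$ needed here. We prove the prediction of \cite{KPW} by an argument independent of Theorem \ref{th:main}.

\begin{Theorem}\label{th:yangian}
For any semisimple Lie algebra, any dominant $\lambda\ge\mu+\alpha_i^\vee$ and any set of parameters $\bR$, comultiplication induces an isomorphism
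$$
Y^\lambda_\mu(\bR)[(E_i^{(1)})^{-1}]\cong Y^0_{-\alpha_i^\vee}\otimes Y^\lambda_{\mu+\alpha_i^\vee}(\bR).
$$
\end{Theorem}

\section{Coulomb branches and difference operators}

\subsection{Notation}
Let $T\subset G$ be a maximal torus, with Lie algebra $\mathfrak t$ and coweight lattice $X$. We write $\lambda\le\eta$ if $\eta-\lambda$ is a sum of positive coroots, and $W_\lambda$ for the stabilizer of $\lambda$. Let $S=\Bbbk[\mathfrak t]$, graded so that linear forms (including $\hbar$) have degree $1$. For a linear form $x\in S$, let $x(\lambda)$ be the pairing of its $\mathfrak t^*$-component with $\lambda$. The forms $\alpha+j\hbar$, with $\alpha$ a root and $j\in\Z$, are the \textbf{affine roots}.

The weights of $N[[z]]$ under $T$, the flavour torus and loop rotation are $x+j\hbar$, where $j\ge0$ and $x$ runs over a finite $W$-stable multiset $\cN$ of linear forms. We always add to the flavour torus a factor $\C^\times$ which scales $N$; its parameter can be set to zero afterwards. Consequently,
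\begin{equation}\label{eq:generic}
\text{no $x+j\hbar$ with $x\in\cN$, $j\in\Z$ is proportional to an affine root.}
\end{equation}

Let $S'$ be obtained from $S$ by inverting all linear forms not in $\Bbbk$. Define the ring of difference operators
$$
\cD=\bigoplus_{\lambda\in X}S'\su^\lambda,\qquad \su^\lambda\su^\nu=\su^{\lambda+\nu},\qquad \su^\lambda x=(x+x(\lambda)\hbar)\su^\lambda .
$$
It is a domain, and it is commutative modulo $\hbar$. For $a=\sum a_\lambda\su^\lambda$, let $\supp a=\{\lambda:a_\lambda\ne0\}$. We say that $a$ is homogeneous of degree $k$ if every $a_\lambda$ is.

Put $[x]_n=\prod_{j=0}^{n-1}(x+j\hbar)$ for $n\ge0$, and $[x]_n=\prod_{j=n}^{-1}(x+j\hbar)^{-1}$ for $n<0$. Then
\begin{equation}\label{eq:poch}
[x]_{m+n}=[x]_m\,[x+m\hbar]_n .
\end{equation}
Finally, with $x$ running over $\cN$ and $\alpha$ over the roots, set
$$
P_\lambda=\prod_{x(\lambda)<0}[x]_{x(\lambda)}^{-1}\in S,\qquad
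e_\lambda=P_\lambda\prod_{\alpha(\lambda)>0}[\alpha]_{\alpha(\lambda)}^{-1}.
$$

\subsection{Quivers with symmetrizers}\label{se:quivers}
For an ordinary quiver put $d_i=1$ at each vertex. By a quiver with symmetrizers we mean a valued quiver as in \cite{NW}, with Cartan matrix $(c_{ij})$ and symmetrizers $d_i$, such that one of $d_i,d_j$ divides the other along each edge. This is the hypothesis of \cite[Section 2(iii)]{NW}. We regard an edge as $\gcd(|c_{ij}|,|c_{ji}|)$ parallel arrows.

In both cases put $d_{ij}=\min(d_i,d_j)$ and $G=\prod_iGL(v_i)$, with standard torus characters $y_{i,s}$. Modulo $\Bbbk$, the multiset $\cN$ consists of the forms
$$
(d_iy_{i,s}-d_jy_{j,s'})/d_{ij}\quad\text{for each arrow }j\to i,
$$
together with $w_i$ copies of each $y_{i,s}$. Indeed, in \cite{NW} the equivariant parameters are the $d_iy_{i,s}$, and the loop variable $z_i$ has weight $d_i\hbar$. Their analogue of $N[[z]]$ is a sum over $x\in\cN$ of free rank one modules over some $\C[[z_k]]$, with weights $d_k(x+j\hbar)$, $j\ge0$. So Euler classes have the same form as for a representation, up to non-zero constants. We define $\Delta$ using $\cN$ in place of the weights of $N$.

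\subsection{Residue conditions}
The following description is modelled on \cite{GKV}. For Coulomb branches it is due to Klyuev \cite{Kl} at $\hbar=1$; see also \cite{SS}. We include a proof of the version that we use.

\begin{Def}
Let $\cA(G,\cN)$ be the set of $W$-invariant $a\in\cD$ such that, for all $\lambda\in X$:
\begin{enumerate}
\item[(R1)] the poles of $a_\lambda/P_\lambda$ are simple and lie along affine root hyperplanes;
\item[(R2)] $a_\lambda+a_{s_\alpha\lambda+j\alpha^\vee}$ has no pole along $\alpha+j\hbar=0$, for each affine root.
\end{enumerate}
\end{Def}

Elements of $S'$ have no pole along $\hbar=0$. Therefore
\begin{equation}\label{eq:sat}
\cA(G,\cN)\cap\hbar\cD=\hbar\cA(G,\cN).
\end{equation}

\begin{Lemma}\label{le:poles}
Let $a\in\cA(G,\cN)$ and $\lambda\in\supp a$.
\begin{enumerate}
\item Let $\alpha$ be a root with $\lambda+k\alpha^\vee\notin\supp a$ for all $k>0$. Then $\alpha(\lambda)\ge0$, and $[\alpha]_{\alpha(\lambda)}a_\lambda$ has no pole along any hyperplane $\alpha+j\hbar=0$.
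\item If $\lambda$ is maximal in $\supp a$, then $\lambda$ is dominant and $a_\lambda\in S^{W_\lambda}e_\lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The support is $W$-stable, so it contains $\lambda-\alpha(\lambda)\alpha^\vee$. Hence $\alpha(\lambda)\ge0$. Suppose that $a_\lambda$ has a pole along $\alpha+j\hbar=0$. By (R2), the coweight $\lambda'=\lambda+(j-\alpha(\lambda))\alpha^\vee$ lies in the support and differs from $\lambda$, so $j<\alpha(\lambda)$. The support also contains $s_\alpha\lambda'=\lambda-j\alpha^\vee$, so $j\ge0$. The pole is simple, and this proves (1).

For (2), apply (1) to every positive root. With (R1) and (\ref{eq:generic}), this shows that the $W_\lambda$-invariant function $a_\lambda/e_\lambda$ has no poles.
\end{proof}

\begin{Proposition}\label{pr:residue}
The quantized Coulomb branch is isomorphic to $\cA(G,\cN)$, which is a subalgebra of $\cD$. For dominant $\lambda$ and homogeneous $f\in S^{W_\lambda}$, it contains a homogeneous element
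$$
m_{\lambda,f}\in fe_\lambda\su^\lambda+\sum_{\nu<\lambda}S'\su^\nu ,
$$
and these elements span it.
\end{Proposition}
\begin{proof}
We use the following facts from \cite[Sections 5 and 6]{BFN1}, and from \cite[Sections 2 and 5]{NW} for symmetrizers. The quantized Coulomb branch is the equivariant Borel-Moore homology of a space $\cR\to\Gr_G$. Restriction to the zero section, followed by localization to the fixed points $z^\lambda\in\Gr_G$, embeds it into the algebra of $W$-invariant difference operators with rational coefficients. The class of the fibre over $z^\lambda$ corresponds to $P_\lambda\su^\lambda$. The filtration by Schubert varieties has graded pieces $S^{W_\lambda}[\cR_\lambda]$, where $\cR_\lambda$ is the preimage of the orbit $\Gr^\lambda$. The tangent weights of $\Gr^\lambda$ at $z^\lambda$ are the $\alpha+j\hbar$ with $0\le j<\alpha(\lambda)$. So a homogeneous lift of $f[\cR_\lambda]$ provides $m_{\lambda,f}$.

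We check (R1) and (R2) using the localization theorem at each height one prime of $S$. Every Iwahori orbit in $\Gr_G$ is a linear representation whose weights are affine roots. Hence, at a prime not generated by an affine root, the torus-equivariant homology of $\cR$ is spanned by the classes of the fibres over the $z^\lambda$. So $a_\lambda/P_\lambda$ is regular there.

At the prime $(\alpha+j\hbar)$, the homology of $\Gr_G$ is that of the fixed locus of the corresponding codimension one subtorus. This locus consists of isolated points and of projective lines joining $z^\lambda$ to $z^{s_\alpha\lambda+j\alpha^\vee}$. The class of such a line has coefficients $\pm(\alpha+j\hbar)^{-1}$ at its two fixed points, up to a common constant. Together with (\ref{eq:generic}), this gives (R1) and (R2).

Conversely, let $0\neq a\in\cA(G,\cN)$ and let $\lambda$ be maximal in its support. By Lemma \ref{le:poles}(2), we can remove the term $a_\lambda\su^\lambda$ by subtracting elements $m_{\lambda,f}$. This shrinks the finite set of dominant coweights lying below some point of the support. By induction, $a$ is in the span of the $m_{\lambda,f}$.
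\end{proof}

\section{The localization theorem}

Fix a coweight $\gamma$, which we may assume to be dominant. Let $\cN^\gamma=\{x\in\cN:x(\gamma)=0\}$, and write $\cA=\cA(G,\cN)$ and $r=m_{\gamma,1}$. A superscript $L$ refers to the pair $(L,\cN^\gamma)$. With symmetrizers, we only consider $\gamma$ for which this pair is a product of quiver data. Thus Proposition \ref{pr:residue} always applies to $(L,\cN^\gamma)$. Note that $\su^{\pm\gamma}\in\cA(L,\cN^\gamma)$.

\subsection{Initial forms}
Let $h=\sum_{\alpha(\gamma)>0}\alpha=2\rho-2\rho_L$. Then $h(\alpha^\vee)=0$ if $\alpha(\gamma)=0$, and $h(\alpha^\vee)>0$ if $\alpha(\gamma)>0$. Call $h(\lambda)$ the \textbf{level} of a term $a_\lambda\su^\lambda$.

Let $\widehat\cD$ be the ring of formal sums $\sum a_\lambda\su^\lambda$ having finitely many terms above any given level. The level of a non-zero $a\in\widehat\cD$ is the highest level of its terms, and its \textbf{initial form} $\ini(a)$ is the sum of the terms of that level. We put $\ini(0)=0$. Since $\cD$ is a domain, $\ini(ab)=\ini(a)\ini(b)$.

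Define
$$
\tau_\lambda=\prod_{x(\gamma)<0}[x]_{x(\lambda)}^{-1}\prod_{\alpha(\gamma)>0}[\alpha]_{\alpha(\lambda)}^{-1}.
$$
By (\ref{eq:poch}), the map $\tau(f\su^\lambda)=f\tau_\lambda\su^\lambda$ is a $W_L$-equivariant automorphism of $\cD$. Put
$$
\cB=\tau\big(\cA(L,\cN^\gamma)\big),\qquad \bar e_\lambda=\tau_\lambda e^L_\lambda .
$$
The algebra $\cB$ is graded by level, since the conditions defining $\cA(L,\cN^\gamma)$ only relate terms of equal level.

If $\lambda$ is $L$-dominant and $n\gg0$, then $\lambda+n\gamma$ is dominant with stabilizer $W_{L,\lambda}$. Comparing the definitions gives
\begin{equation}\label{eq:deep}
e_{\lambda+n\gamma}\su^{\lambda+n\gamma}=\bar e_\lambda\su^\lambda\,\tau(\su^\gamma)^n .
\end{equation}
We also have
\begin{equation}\label{eq:inr}
\ini(r)=e_\gamma\su^\gamma=\tau(\su^\gamma).
\end{equation}
Indeed, if $\nu\in\supp r$ has level $h(\gamma)$, then $\gamma-\nu$ is a sum of positive coroots of $L$. So is its image under the longest element of $W_L$, and hence $\nu=\gamma$.

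\begin{Lemma}\label{le:initial}
For every $a\in\cA$, we have $\ini(a)\in\cB$.
\end{Lemma}
\begin{proof}
The element $b=\tau^{-1}(\ini(a))$ is $W_L$-invariant. For $\lambda$ in its support,
$$
\frac{b_\lambda}{P^L_\lambda}=\Big(\frac{a_\lambda}{P_\lambda}\prod_{\alpha(\gamma)>0}[\alpha]_{\alpha(\lambda)}\Big)\Big(\frac{P_\lambda}{P_\lambda^L}\prod_{x(\gamma)<0}[x]_{x(\lambda)}\Big).
$$
The second factor is a polynomial. Since $\lambda$ has maximal level, Lemma \ref{le:poles}(1) applies to each $\alpha$ with $\alpha(\gamma)>0$. So the first factor has only simple poles, along affine roots of $L$. This proves (R1).

Now let $\alpha$ be a root of $L$ and let $\lambda'=s_\alpha\lambda+j\alpha^\vee$, which has the same level as $\lambda$. By (\ref{eq:generic}), no factor of $\tau_\lambda$ or $\tau_{\lambda'}$ has a zero or pole along $\alpha+j\hbar=0$. As the poles of $a$ are simple, (R2) for $b$ will follow once we know that $\tau_\lambda=\tau_{\lambda'}$ on this hyperplane.

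The forms $y$ (weights and roots) indexing the factors of $\tau_\lambda$ are permuted by $s_\alpha$. Put $y'=s_\alpha y$ and $k=j\,y(\alpha^\vee)$. On the hyperplane we have $y'=y+k\hbar$. Moreover $y(\lambda')=y'(\lambda)+k$ and $y'(\lambda')=y(\lambda)-k$. So (\ref{eq:poch}) gives
$$
[y]_{y(\lambda')}[y']_{y'(\lambda')}=[y]_k\,[y']_{y'(\lambda)}\,[y']_{-k}\,[y]_{y(\lambda)}=[y]_{y(\lambda)}[y']_{y'(\lambda)}
$$
on the hyperplane. If $y=y'$, then $y(\lambda')=y(\lambda)$. Multiplying over the $s_\alpha$-orbits gives the claim.
\end{proof}

\subsection{A finiteness property}
From now on, assume that $\gamma$ is rigid. Let $\delta(\lambda)=\deg\bar e_\lambda$. For $\eta\in X$ and $k\in\Z$, let $\Pi(\eta,k)$ be the set of $L$-dominant $\lambda\le\eta$ with $\delta(\lambda)\le k$.

\begin{Lemma}\label{le:finite}
Each $\Pi(\eta,k)$ is finite, and $\Pi(0,0)=\{0\}$.
\end{Lemma}
\begin{proof}
We have
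\begin{equation}\label{eq:dege}
\deg e_\lambda=\Delta(\lambda)-\tfrac12\sum_{x\in\cN}x(\lambda).
\end{equation}
By the definition of $\bar e_\xi$, the number $\delta(\xi)$ is the one-sided derivative of the right side at $\gamma$, in the direction $\xi$. This extends $\delta$ to a continuous, positively homogeneous function on $X\otimes\R$.

Let $C$ be the closed cone of $L$-dominant real $\xi$ which are non-positive combinations of simple coroots, and let $0\neq\xi\in C$. For small $\epsilon>0$, the point $\gamma+\epsilon\xi$ is dominant and strictly below $\gamma$. So it lies in $\conv(W\gamma)\setminus W\gamma$. The linear term in (\ref{eq:dege}) is $W$-invariant, so it vanishes on $\xi$. By rigidity,
$$
\epsilon\,\delta(\xi)=\Delta(\gamma+\epsilon\xi)-\Delta(\gamma)>0 .
$$
This proves the second claim. If $\Pi(\eta,k)$ contained a sequence $\lambda_n$ tending to infinity, then a limit point $\xi$ of $\lambda_n/\|\lambda_n\|$ would be a non-zero element of $C$ with $\delta(\xi)\le0$, a contradiction.
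\end{proof}

For a subspace $V\subset\widehat\cD$, let $V(\eta,k)$ denote its elements which are homogeneous of degree $k$ and supported on $\{\lambda\le\eta\}$. The indices $(\eta,k)$ add under multiplication. By (\ref{eq:inr}) and the geometric series, $r$ has an inverse in $\widehat\cD(-\gamma,-\delta(\gamma))$. Consider the subspace
$$
\cA'=\bigcup_{n\ge0}\cA\,r^{-n}\subset\widehat\cD .
$$
By Proposition \ref{pr:residue}, $\cA'$ is the sum of the $\cA'(\eta,k)$. Similarly $\cB$ is the sum of the $\cB(\eta,k)$, because $\deg\tau_\lambda$ is linear in $\lambda$ and vanishes on the coroots of $L$. We filter these spaces by level, and identify $\gr V$ with the span of the initial forms of $V$.

\begin{Proposition}\label{pr:gr}
The space $\cA'(\eta,k)$ is finite-dimensional, and $\gr\cA'(\eta,k)=\cB(\eta,k)$.
\end{Proposition}
\begin{proof}
Lemma \ref{le:initial} and (\ref{eq:inr}) give $\gr\cA'(\eta,k)\subset\cB(\eta,k)$. Put
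$$
p=\sum_{\lambda\in\Pi(\eta,k)}\dim\big(S^{W_{L,\lambda}}\big)_{k-\delta(\lambda)}<\infty .
$$
Refine $\le$ to a total order on $X$. Let $0\ne b\in\cB(\eta,k)$, and let $\lambda$ be the largest element of its support. By Lemma \ref{le:poles}(2) for $L$, the coweight $\lambda$ is $L$-dominant and $b_\lambda\in S^{W_{L,\lambda}}\bar e_\lambda$. Thus $\lambda\in\Pi(\eta,k)$, and counting leading terms gives $\dim\cB(\eta,k)\le p$. Non-zero elements have non-zero initial forms, so
$$
\dim\cA'(\eta,k)=\dim\gr\cA'(\eta,k)\le\dim\cB(\eta,k)\le p .
$$

Conversely, let $\lambda\in\Pi(\eta,k)$ and let $f\in S^{W_{L,\lambda}}$ have degree $k-\delta(\lambda)$. By (\ref{eq:deep}), for $n\gg0$ the element $m_{\lambda+n\gamma,f}\,r^{-n}$ lies in $\cA'(\eta,k)$ and has leading term $f\bar e_\lambda\su^\lambda$. This gives $p$ linearly independent elements, so equality holds throughout.
\end{proof}

\begin{Corollary}\label{co:ore}
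The space $\cA'$ is a ring, and it is the left and right Ore localization $\cA[r^{-1}]$. Moreover $[\cA',\cA']\subset\hbar\cA'$.
\end{Corollary}
\begin{proof}
Left multiplication by $r$ is an injection $\cA'(\eta,k)\to\cA'(\eta+\gamma,k+\delta(\gamma))$. These spaces have the same finite dimension, by Proposition \ref{pr:gr} and because $\ini(r)$ is a unit of $\cB$. So $r\cA'=\cA'$. Thus $\cA'$ is stable under left multiplication by $\cA$ and $r^{-1}$, and it equals the subring which they generate. Exchanging left and right in this argument and in Proposition \ref{pr:gr}, we see that this subring also equals $\bigcup_n r^{-n}\cA$. This proves the first claim.

A commutator $c$ of elements of $\cA'$ lies in $\hbar\widehat\cD$. For large $n$ we get $cr^n\in\cA\cap\hbar\cD$, so $c\in\hbar\cA'$ by (\ref{eq:sat}).
\end{proof}

\subsection{Splitting the filtration}

\begin{proof}[Proof of Theorem \ref{th:main}]
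The linear form $h$ is $W_L$-invariant, so it lies in $\cB(0,1)$ and has level $0$. By Proposition \ref{pr:gr}, there is $\tilde h\in\cA'(0,1)$ with $\ini(\tilde h)=h$. By Corollary \ref{co:ore},
$$
\partial(a)=\hbar^{-1}[a,\tilde h]
$$
is a $\Bbbk$-linear derivation of $\cA'$. It preserves each $\cA'(\eta,k)$. Since $[\su^\lambda,h]=\hbar\,h(\lambda)\su^\lambda$, we have:
\begin{equation}\label{eq:euler}
\text{if $a$ has level $c$, then all terms of $\partial(a)-ca$ have level less than $c$.}
\end{equation}
The level filtration of $\cA'(\eta,k)$ is finite, and $\partial$ acts on its graded pieces by distinct scalars. So $\partial$ is diagonalizable on this space, and its $c$-eigenspace maps isomorphically onto the level $c$ part of $\cB(\eta,k)$.

It follows that $\cA'=\bigoplus_{c\in\Z}\cA'_c$ is the sum of the eigenspaces of $\partial$. This is an algebra grading, since $\partial$ is a derivation. By (\ref{eq:euler}), every non-zero element of $\cA'_c$ has level $c$. Hence $\ini$ is linear and injective on $\cA'_c$, and its image is the whole level $c$ part of $\cB$. As $\ini$ is multiplicative, the direct sum of these maps is a $\Bbbk$-algebra isomorphism $\cA'\to\cB$. Composing with $\tau^{-1}$ gives $\cA[r^{-1}]\cong\cA(L,\cN^\gamma)$.

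Since $\Pi(0,0)=\{0\}$, we have $\cA'(\gamma,\delta(\gamma))=r\,\cA'(0,0)=\C r$. So the homogeneous lift $r=m_{\gamma,1}$ is unique, and it is an eigenvector of $\partial$. By (\ref{eq:inr}) its image is $\su^\gamma$.

Finally, $\cA[r^{-1}]$ is the direct limit of copies of $\cA$ under right (or left) multiplication by $r$. Its formation therefore commutes with specialization of $\Bbbk$. At $\hbar=0$ both Poisson brackets are induced by $\hbar^{-1}[\cdot,\cdot]$, so the isomorphism is Poisson.
\end{proof}

\section{Hamiltonian reduction for quiver gauge theories}

\subsection{Rigid coweights and the Tits form}
In the notation of Section \ref{se:quivers}, let
$$
q(\ba)=\sum_i\frac{a_i^2}{d_i}-\sum_{j\to i}\frac{a_ia_j}{d_{ij}},\qquad (\ba,\bb)=q(\ba+\bb)-q(\ba)-q(\bb).
$$
The full subquiver on a set $J$ is of finite type exactly when $q$ is positive definite on $\R^J$. For a real coweight $\lambda=(\lambda_{i,s})$ and $t\in\R$, define a dimension vector $\bn(t)$ by $n_i(t)=\#\{s:d_i\lambda_{i,s}>t\}$.

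\begin{Lemma}\label{le:Delta}
We have
$$
\Delta(\lambda)=-\frac12\int_\R\big(\bn(t),\bv-\bn(t)\big)\,dt+\frac12\sum_{i,s}w_i|\lambda_{i,s}|.
$$
\end{Lemma}
\begin{proof}
The distance between two real numbers is the measure of the set of $t$ which separate them. Therefore
$$
\sum_{s,s'}|d_i\lambda_{i,s}-d_j\lambda_{j,s'}|=\int_\R\big(n_i(v_j-n_j)+n_j(v_i-n_i)\big)\,dt .
$$
Apply this to each arrow, and with $j=i$ to the roots of $GL(v_i)$.
\end{proof}

Given $0\le\ba\le\bv$, let $D$ be the least common multiple of the $d_i$ with $a_i>0$. Let $\gamma_\ba$ be the coweight whose entries at $i$ are $D/d_i$ repeated $a_i$ times, followed by zeros.

\begin{Proposition}\label{pr:rigid}
If the full subquiver on $J=\{i:0<a_i<v_i\}$ is of finite type, then $\gamma_\ba$ and $-\gamma_\ba$ are rigid.
\end{Proposition}
\begin{proof}
As $\Delta$ is even, it suffices to consider $\gamma_\ba$. Let $\lambda\in\conv(W\gamma_\ba)$. Then $0\le d_i\lambda_{i,s}\le D$ and $\sum_sd_i\lambda_{i,s}=Da_i$. So the framing term in Lemma \ref{le:Delta} is independent of $\lambda$, the integrand vanishes outside $[0,D]$, and $\int_0^D(\bn-\ba)\,dt=0$. Using $-\frac12(\bn,\bv-\bn)=q(\bn)-\frac12(\bn,\bv)$, we obtain
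$$
\Delta(\lambda)-\Delta(\gamma_\ba)=\int_0^D\big(q(\bn)-q(\ba)\big)\,dt=\int_0^Dq(\bn-\ba)\,dt .
$$
For $0<t<D$, the vector $\bn(t)-\ba$ is supported on $J$. So the integral is positive unless $\bn=\ba$ almost everywhere on $(0,D)$, in which case $\lambda\in W\gamma_\ba$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quiver}]
For $\gamma=\pm\gamma_\ba$, the pair $(L,\cN^\gamma)$ is the product of the quiver data $(\ba,0)$ and $(\bv-\ba,\bw)$. Its quantized Coulomb branch is the tensor product of theirs, by the K\"unneth formula. Apply Proposition \ref{pr:rigid} and Theorem \ref{th:main}, whose proof included this case with symmetrizers.
\end{proof}

\subsection{The reduction}
Suppose that $\hbar^{-1}[r,\cdot]$ is a locally nilpotent derivation of a $\Bbbk$-algebra $A$. It integrates to an action of $\Ga$ with quantum moment map $r$, and we put
$$
A\sslash_1\Ga=\big(A/A(r-1)\big)^{\Ga}.
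$$
The action specializes along with the parameters. At $\hbar=1$ and $\hbar=0$, the same formula defines the quantum and classical reductions of \cite{KPW}.

\begin{proof}[Proof of Theorem \ref{th:reduction}]
Take $\ba=\be_i$ in Theorem \ref{th:quiver}. Since $i$ has no loops, the hypothesis holds, and $\cA(\be_i,0)=\Bbbk\langle y,\su^{\pm1}\rangle$ with $\su y=(y+\hbar)\su$. Writing $A=\cA(\bv,\bw)$, we get
$$
A[r^{-1}]\cong\Bbbk\langle y,\su^{\pm1}\rangle\otimes_\Bbbk\cA(\bv-\be_i,\bw),\qquad r\mapsto\su\otimes1 .
$$
The derivation $\hbar^{-1}[r,\cdot]$ lowers the degree in $y$, so it is locally nilpotent. It preserves $A$ by (\ref{eq:sat}).

Right multiplication by $r$ is the identity on $A/A(r-1)$, so this quotient is unchanged when $r$ is inverted. It is therefore $\Bbbk[y]\otimes_\Bbbk\cA(\bv-\be_i,\bw)$. The derivation acts on the first factor by $y^n\mapsto ny^{n-1}+\text{lower terms}$. Its kernel is the image of the subalgebra $1\otimes\cA(\bv-\be_i,\bw)$, both over $\Bbbk$ and after any specialization.
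\end{proof}

\begin{Rem}
The same proof works with $-\gamma_{\be_i}$. In finite type the operator $r$ is then a scalar multiple of $E_i^{(1)}$, which is the moment map used in \cite{KPW}.
\end{Rem}

\section{Hilburn's conjecture for quivers}

In this section there are no symmetrizers, and $\hbar$ and the flavour parameters are zero. Write $M(\bv)=M_C(\bv,0)$ and $|\bv|=\sum v_i$. We use the following facts from \cite{BFN1}.
\begin{enumerate}
\item[(F1)] $M(\bv)$ is an irreducible variety of dimension $2|\bv|$. It has a flat map $\varpi$ to the space $\mathbb A^\bv=\prod_i\operatorname{Sym}^{v_i}\C$ of coloured configurations \cite[Section 5]{BFN1}.
\item[(F2)] For $\bv=\bb_1+\dots+\bb_p$ there is an \'etale factorization map $(\prod_j M(\bb_j))_{\mathrm{disj}}\to M(\bv)$, where the subscript indicates configurations with disjoint supports. It is the base change of $(\prod_j\mathbb A^{\bb_j})_{\mathrm{disj}}\to\mathbb A^\bv$, and these maps are compatible with refining the decomposition. This is the localization theorem applied as in \cite[Section 5]{BFN1}.
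\item[(F3)] The Poisson structure is symplectic on the smooth locus \cite[Proposition 6.15]{BFN1}.
\end{enumerate}

\subsection{Singular loci}

\begin{Lemma}\label{le:singular}
If the full subquiver on $J$ is not of finite type, then $M(\ba)$ is singular for some $\ba$ supported on $J$.
\end{Lemma}
\begin{proof}
If some $i\in J$ has exactly one loop, then $M(2\be_i)=\operatorname{Sym}^2(\C\times\C^\times)$ by \cite[Proposition 6.14]{BFN1}, which is singular. Otherwise, we claim that there is $\ba$ supported on $J$ with $|\ba|\ge2$ and
\begin{equation}\label{eq:good}
-\tfrac12(\bb,\ba-\bb)\ge1\quad\text{for all dimension vectors $\bb\le\ba$ other than $0$ and $\ba$}.
\end{equation}
If some $i\in J$ has at least two loops, take $\ba=2\be_i$. If there are no loops, then $q$ is non-positive on some non-zero dimension vector supported on $J$. Take $\ba$ to be a minimal one. Then $|\ba|\ge 2$, and $-(\bb,\ba-\bb)=q(\bb)+q(\ba-\bb)-q(\ba)\ge2$.

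Grade $A=\C[M(\ba)]$ by giving $\su^\lambda$ the degree $\frac12\sum_xx(\lambda)$. By (\ref{eq:dege}), $m_{\lambda,f}$ has degree $\deg f+\Delta(\lambda)$. The Poisson bracket has degree $-1$. Let $\zeta$ be the coweight with all entries $1$. By Lemma \ref{le:Delta} and (\ref{eq:good}), we have $\Delta(\lambda)\ge1$ for all $\lambda\in X\setminus\Z\zeta$. Hence
$$
A=\C[\su^{\pm\zeta}]\oplus A_{\ge1},\qquad\{A_{\ge1},A_{\ge1}\}\subset A_{\ge1}.
$$
Consider the point where $\su^\zeta=1$ and $A_{\ge1}$ vanishes. In its cotangent space, the image of $A_{\ge1}$ is isotropic and has codimension at most one. This is impossible in a symplectic vector space of dimension $2|\ba|\ge4$. By (F3), the point is singular.
\end{proof}

\begin{Lemma}\label{le:bounded}
Fix the quiver and an integer $c$. The number of irreducible components of $\Sing M(\bv)$ having codimension $c$ in $M(\bv)$ is bounded independently of $\bv$.
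\end{Lemma}
\begin{proof}
Let $Z$ be such a component, and let $m\in Z$ be a general point, lying on no other component. By (F1), the closure of $\varpi(Z)$ has dimension at least $|\bv|-c$. So the configuration $\varpi(m)$ consists of $p\ge|\bv|-c$ distinct points. Their multiplicities $\bb_1,\dots,\bb_p$ therefore satisfy $|\bb_j|\le c+1$.

The point $m$ lies in the image of the \'etale map in (F2) for this decomposition. Choose a component of the singular locus of the source through a preimage of $m$. After renumbering, it is $(\Sigma\times\prod_{j>1}M(\bb_j))_{\mathrm{disj}}$ for a component $\Sigma$ of $\Sing M(\bb_1)$. Its image is dense in $Z$.

This image is contained in the image of $(\Sigma\times M(\bv-\bb_1))_{\mathrm{disj}}$, which is an irreducible subset of $\Sing M(\bv)$. So $Z$ is the closure of the latter. Thus $Z$ is determined by the pair $(\bb_1,\Sigma)$, and there are finitely many such pairs with $|\bb_1|\le c+1$.
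\end{proof}

\subsection{Proof of Theorem \ref{th:hilburn}}
Let $\bv^{(n)}$ be the dimension vector of the weight $n$ space of $\gamma$. Then
$$
M_C(L,N^\gamma)=M_C(\bv^{(0)},\bw)\times\prod_{n\ne0}M(\bv^{(n)}).
$$

Assume (a). At a vertex outside $J$, at most one of the $\bv^{(n)}$ is non-zero. So Theorem \ref{th:quiver} lets us split off the factors $M(\bv^{(n)})$ one at a time. Composing the resulting open embeddings gives (b).

Assume that (a) fails. Choose $\ba$ as in Lemma \ref{le:singular}, and let $c$ be the codimension of a component of $\Sing M(\ba)$. Take $\bv=k\ba$ and $\bw=0$, and choose $\gamma$ with $\bv^{(1)}=\dots=\bv^{(k)}=\ba$. The singular locus of $M_C(L,N^\gamma)=M(\ba)^k$ has at least $k$ components of codimension $c$. For large $k$, no open subset of $M(k\ba)$ has this property, by Lemma \ref{le:bounded}. So (b) fails. \qed

\section{Quantum Hamiltonian reduction and comultiplication}

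We now use the notation of \cite[Section 3]{KPW}. The shifted Yangian $Y_\mu$ has generators $E_j^{(p)},F_j^{(p)},H_j^{(p)}$. Write $\lambda-\mu=\sum m_j\alpha_j^\vee$. The algebra $Y^\lambda_\mu(\bR)$ is the image of $Y_\mu$ under the homomorphism $\Phi$ of \cite[Section 3.4]{KPW} to difference operators in variables $w_{j,s}$, $1\le s\le m_j$. This homomorphism sends $A_j(u)$ to $\prod_s(1-w_{j,s}u^{-1})$. It sends $E_j^{(1)}$ and $F_j^{(1)}$ to combinations of the shifts $\su_{j,s}^{-1}$ and $\su_{j,s}$ respectively, with all coefficients non-zero. It factors through
$$
\widetilde Y=Y_\mu/\langle A_j^{(p)}:p>m_j\rangle .
$$
Let $\Lambda\subset\widetilde Y$ be the subalgebra generated by the $A_j^{(p)}$. It contains the $H_j^{(p)}$, and $\Phi$ identifies it with the ring of polynomials symmetric in each set of variables $w_{j,1},\dots,w_{j,m_j}$.

\subsection{The kernel is torsion}
The following weak form of a presentation replaces the reducedness conjecture. Its proof reverses the construction of difference operators in \cite{GKLO}.

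\begin{Proposition}\label{pr:torsion}
If $y\in\widetilde Y$ and $\Phi(y)=0$, then $yg=0$ for some non-zero $g\in\Lambda$.
\end{Proposition}
\begin{proof}
Let $K=\C(w_{j,s})$ and $V=\widetilde Y\otimes_\Lambda K$. It suffices to show that the map
\begin{equation}\label{eq:Vmap}
V\longrightarrow\bigoplus_\nu\su^{-\nu}K,\qquad y\otimes g\mapsto\Phi(y)g
\end{equation}
is injective. Here $\nu=\sum\nu_{j,s}\epsilon_{j,s}$ runs over integer vectors. Given $\nu$, put $x_{j,s}=w_{j,s}+d_j\nu_{j,s}$. Let $V_\nu\subset V$ be the subspace on which each $A_j(u)$ acts by $\prod_s(1-x_{j,s}u^{-1})$.

Let $z$ be the operator on sequences which raises the index by one, and let $\mathbf E_k=(E_k^{(p)})_{p\ge1}$. With $c=\frac12\alpha_j\cdot\alpha_k$, the defining relations between $H_j$ and $E_k$ read
$$
H_j(u)\mathbf E_k=\frac{u-z+c}{u-z-c}\,\mathbf E_kH_j(u),
$$
expanded in $u^{-1}$. The $A_j(u)$ are the unique solution of the multiplicative equations in \cite[Section 3.4]{KPW} which express the $H_j(u)$. Substituting into those equations shows that
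$$
A_j(u)\mathbf E_k=\Big(\frac{u-z}{u-z+d_k}\Big)^{\delta_{jk}}\mathbf E_kA_j(u);
$$
compare \cite[Proposition 2.1]{GKLO}. The same holds for the $F_k^{(p)}$, with the reciprocal factor.

Apply the case $j=k$ to a vector $v\in V_\nu$, and multiply by $u^{m_k}$. The left side is then a polynomial in $u$. Taking the coefficient of $u^{-1}$ shows that $\prod_s(z-d_k-x_{k,s})$ annihilates the sequence $\mathbf E_kv$. This polynomial has distinct roots, so the sequence is a sum of eigenvectors of $z$. Arguing in the same way for $F_k$, we obtain $K$-linear maps $e_{k,s}:V_\nu\to V_{\nu+\epsilon_{k,s}}$ and $f_{k,s}:V_\nu\to V_{\nu-\epsilon_{k,s}}$ with
$$
E_k^{(p)}v=\sum_s(x_{k,s}+d_k)^{p-1}e_{k,s}v,\qquad F_k^{(p)}v=\sum_sx_{k,s}^{p-1}f_{k,s}v .
$$
Thus $V=\bigoplus V_\nu$, and $V$ is spanned by words in these operators applied to $1\otimes1\in V_0$.

Now take components of the other relations on $V_\nu$. Let $(j,s)\ne(k,s')$, and put $b=x_{j,s}+d_j-x_{k,s'}-d_k$. The relation
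$$
[E_j^{(2)},E_k^{(1)}]-[E_j^{(1)},E_k^{(2)}]=c\,\big(E_j^{(1)}E_k^{(1)}+E_k^{(1)}E_j^{(1)}\big)
$$
gives $(b-c)\,e_{j,s}e_{k,s'}=(b+c)\,e_{k,s'}e_{j,s}$, and both $b\pm c$ are non-zero in $K$. Likewise $f_{j,s}$ and $f_{k,s'}$ commute up to a non-zero scalar. The relation $[E_j^{(p)},F_k^{(1)}]=\delta_{jk}H_j^{(p)}$ shows that $e_{j,s}$ commutes with $f_{k,s'}$. It also shows that
$$
\sum_s\big(x_{j,s}^{p-1}\,e_{j,s}f_{j,s}-(x_{j,s}+d_j)^{p-1}f_{j,s}e_{j,s}\big)
$$
is a scalar on $V_\nu$ for every $p\ge1$. By the Vandermonde determinant, each $e_{j,s}f_{j,s}$ and each $f_{j,s}e_{j,s}$ is a scalar on $V_\nu$.

So we can reorder any word and cancel opposite letters, at the cost of scalars. It follows that $\dim_KV_\nu\le1$. The map (\ref{eq:Vmap}) takes $V_\nu$ to $\su^{-\nu}K$. It is non-zero on each $V_\nu$, because all coefficients of $\Phi(E_j^{(1)})$ and $\Phi(F_j^{(1)})$ are non-zero. Hence it is injective.
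\end{proof}

\subsection{Proof of Theorem \ref{th:yangian}}
By \cite[Theorems 7.5 and 7.17]{KPW}, comultiplication induces a homomorphism
$$
\phi:\widetilde Y\longrightarrow Y^0_{-\alpha_i^\vee}\otimes Y^\lambda_{\mu+\alpha_i^\vee}(\bR),
$$
with $\phi(A_j(u))=1\otimes A_j(u)$ for $j\ne i$, and
$$
\phi(A_i(u))=A_i(u)\otimes A_i(u)+d_i[A_i(u),F_i^{(1)}]\otimes[E_i^{(1)},A_i(u)].
$$
Grade the target by the root degree of its first factor. Then $\phi(\Lambda)$ lies in non-positive degrees. The degree zero component of $\phi|_\Lambda$ is the inclusion of symmetric polynomials into partially symmetric ones. So $\phi$ is injective on $\Lambda$.

The target of $\phi$ embeds in a ring of difference operators, so it is a domain. If $\Phi(y)=0$, then Proposition \ref{pr:torsion} gives $\phi(y)\phi(g)=0$ with $\phi(g)\ne0$, and hence $\phi(y)=0$. Thus $\phi$ factors through $Y^\lambda_\mu(\bR)$.

Since $\phi(E_i^{(1)})=E_i^{(1)}\otimes1$ is invertible, $\phi$ extends to $Y^\lambda_\mu(\bR)[(E_i^{(1)})^{-1}]$. By \cite[Lemma 7.4]{KPW}, any homomorphism from this algebra to $Y^0_{-\alpha_i^\vee}\otimes Y^\lambda_{\mu+\alpha_i^\vee}(\bR)$ which is induced by comultiplication is an isomorphism. \qed

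\end{document}
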